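\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Extrapolation in step size and delays -- a method of any weak order for delay differential equations with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Extrapolation in step size and delays is a method that computes expectations for a stochastic delay differential equation from a fixed number of Euler--Maruyama runs. For any prescribed $p$ it has bias $O(h^p)$ and costs $O(1/h)$ steps per sample. The noise may be multiplicative, degenerate and delayed. The delays are arbitrary constants. They may be incommensurate or shorter than the step $h$, and the error bound can be made uniform in them.

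The starting point is the solver pydelay of Flunkert and Sch\"oll.\footnote{V.~Flunkert and E.~Sch\"oll, pydelay -- a python tool for solving delay differential equations, arXiv:0911.1633 (2009).} It handles constant delays with the Bogacki--Shampine pair and adds the noise after each deterministic step. This gives weak order at most one. For $dX=dW$, $dY=X\,dt$ with zero initial values and a fixed step, it returns $T^2/2-hT/2$ for $\E X(T)Y(T)=T^2/2$.

Our method rests on an expansion of the weak error of the Euler scheme to all orders, with coefficients that are piecewise smooth in the delays (Theorem~\ref{thm:exp}). For equations without delay the expansion is due to Talay and Tubaro.\footnote{D.~Talay and L.~Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, Stochastic Anal. Appl. 8, 483 (1990).} With delay, two results come closest. Buckwar, Kuske, Mohammed and Shardlow\footnote{E.~Buckwar, R.~Kuske, S.-E.~Mohammed and T.~Shardlow, Weak convergence of the Euler scheme for stochastic differential delay equations, LMS J. Comput. Math. 11, 60 (2008).} proved weak order one for several point delays. Cl\'ement, Kohatsu-Higa and Lamberton\footnote{E.~Cl\'ement, A.~Kohatsu-Higa and D.~Lamberton, A duality approach for the weak approximation of stochastic differential equations, Ann. Appl. Probab. 16, 1124 (2006), Theorem 10.} found the leading error term, with remainder $o(h)$, and showed how it depends on the location of the delays relative to the grid. From these two papers we take the use of Gaussian integration by parts. The response functions in our proof are a device of Martin, Siggia and Rose.\footnote{P.~C.~Martin, E.~D.~Siggia and H.~A.~Rose, Statistical dynamics of classical systems, Phys. Rev. A 8, 423 (1973).}

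Weak schemes for delay equations were also studied by K\"uchler and Platen.\footnote{U.~K\"uchler and E.~Platen, Weak discrete time approximation of stochastic differential equations with time delay, Math. Comput. Simulation 59, 497 (2002).} Recently And\`o, Breda and William\footnote{A.~And\`o, D.~Breda and F.~William, A weak order 2 Runge-Kutta method for It\^o stochastic delay differential equations, arXiv:2608.16396 (2026). They also cite an It\^o--Taylor scheme of weak order two from 2024, which we know only from their account.} proposed a Runge--Kutta method for commensurate delays and conjectured that it has weak order two. Section~\ref{sec:abw} shows that this can fail when the noise term is delayed. We know of no earlier proof of a weak order above two, nor of one above one for incommensurate delays. Strong approximation with such delays is treated by Griggs, Burrage and Burrage.\footnote{M.~T.~Griggs, K.~Burrage and P.~M.~Burrage, Implementation of Milstein schemes for stochastic delay-differential equations with arbitrary fixed delays, arXiv:2508.15365 (2025).}

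\subsection{Requirements}

We consider the It\^o equation in $\R^d$
\begin{equation}\label{eq:sdde}
\begin{split}
dX(t)&=b(Z(t))\,dt+\sigma(Z(t))\,dW(t),\\
Z(t)&=\bigl(X(t-\tau_0),\dots,X(t-\tau_m)\bigr),
\end{split}
\end{equation}
with $\tau_0=0$, a Brownian motion $W$ of any finite dimension, and the history $X(t)=\varphi(t)$ for $t\le0$. The quantity to be computed is
\[
u=\E\,g\bigl(X(t_1),\dots,X(t_k)\bigr).
\]
We assume throughout:
\begin{itemize}
\item $b$ and $\sigma$ are smooth, and their derivatives of order at least one are bounded;
\item $g$ is smooth, and all its derivatives have polynomial growth;
\item $\varphi:\R\to\R^d$ is smooth.
\end{itemize}
No ellipticity is needed, and $\varphi'(0)$ need not match the equation. Explicit time dependence can be included by making $t$ a component of $X$. Coefficients of superlinear growth, as in the Lang--Kobayashi equations, are not covered.

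\subsection{An example}

The Mackey--Glass equation with delayed noise,
\[
dX(t)=\Bigl(\frac{0.25\,X(t-\tau)}{1+X(t-\tau)^{10}}-0.1\,X(t)\Bigr)dt+0.05\,X(t-\tau)\,dW(t),
\]
meets the requirements. Suppose we want $\E g(X(T))$ and $\tau/T$ is irrational, so that no uniform grid fits both numbers. Let $U(n,M,h)$ be the expectation of $g$ after $M$ Euler steps of size $h$ with a delay of $n$ steps. Put $h=T/M$, $n=\lfloor\tau/h\rfloor$ and $\xi=\tau/h-n$. By Theorem~\ref{thm:method} below,
\[
2U(2n,2M,h/2)-U(n,M,h)+\xi\bigl(U(n+1,M,h)-U(n,M,h)\bigr)
\]
equals $\E g(X(T))+O(h^2)$. The first two terms remove the error of the time stepping, and the last removes the error of rounding the delay. The solution is never interpolated.

\section{Usage}

\subsection{Specifying delays and parameters}

We write the delays $\tau_1,\dots,\tau_m$ and the observation times $t_1,\dots,t_k$ as linear forms with integer coefficients in a parameter vector $x\in\R^D$. Let
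\[
\Omega=\{x:\ \tau_i(x)>0\text{ and }t_j(x)>0\text{ for all }i,j\ge1\},
\]
which we assume nonempty. Then $u=u(x)$ is defined on $\overline\Omega$. Two choices are always available.
\begin{itemize}
\item Take the delays and times themselves as coordinates. Then $D=m+k$ and $\overline\Omega$ is the nonnegative orthant.
\item Take a basis of the additive group generated by given positive delays and times. Then the coordinates of $x$ are rationally independent. For instance, the delays $\sqrt2$, $2\sqrt2$, $1+\sqrt2$ and the final time $10$ come from $x=(1,\sqrt2)$.
\end{itemize}

\subsection{The Euler runs}

For $N\in\Omega\cap\Z^D$ and $0<h\le1$, set $X_n=\varphi(nh)$ for $n\le0$ and
\begin{equation}\label{eq:euler}
X_{n+1}=X_n+h\,b(Z_n)+\sigma(Z_n)\Delta W_n,\qquad
Z_n=\bigl(X_{n-\tau_i(N)}\bigr)_{i=0}^m,
\end{equation}
for $n\ge0$, where $\Delta W_n=W((n+1)h)-W(nh)$. This is the Euler scheme for the parameter $hN$. Put
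\[
U(N,h)=\E\,g\bigl(X_{t_1(N)},\dots,X_{t_k(N)}\bigr).
\]

Let $H$ be a finite set of nonzero integer linear forms. Their zero sets are the \emph{walls}, and the components of the complement are the \emph{chambers}, which are open convex cones. A lattice point $N$ is \emph{$(H,R)$-generic} if $|\lambda(N)|\ge R$ for all $\lambda\in H$. For $r\ge1$, let $\Lip_r$ be the class of functions that, on each chamber, have derivatives up to order $r-1$ which are Lipschitz on bounded subsets. Finally, $H_R$ is the set of all nonzero integer forms whose coefficients have absolute sum at most $R$.

\begin{theorem}\label{thm:exp}
For every $p\ge1$ there is an integer $R$, depending only on $p$ and the forms $\tau_i,t_j$, with the following property. The set $\Omega$ is, up to walls, a union of chambers of $H_R$. On these chambers there are functions $u_j\in\Lip_{p-j}$, $0\le j<p$, with $u_0=u$, such that
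\begin{equation}\label{eq:exp}
\Bigl|U(N,h)-\sum_{j=0}^{p-1}h^j\,u_j(hN)\Bigr|\le C_L\,h^p
\end{equation}
for every $L$, every $h\in(0,1]$ and every $(H_R,R)$-generic $N\in\Omega\cap\Z^D$ with $h|N|\le L$.
\end{theorem}

Commensurate delays and times correspond to $D=1$. With $h=x/N$, \eqref{eq:exp} is then an expansion in powers of $h$ with constant coefficients, exactly as without delay.

\subsection{The solution}

Fix $p$, $x$ and $h$, and choose a base point $N^0\in\Z^D$ near $x/h$. Put
\[
\xi=x/h-N^0,\qquad U_q(N)=U(qN,h/q).
\]
For a multi-index $\kappa$, let $\Delta^\kappa$ be the forward difference in $N$ and $\binom\xi\kappa=\prod_a\binom{\xi_a}{\kappa_a}$. The approximation is
\begin{equation}\label{eq:method}
A_p=\sum_{|\kappa|<p}\binom{\xi}{\kappa}\sum_{q=1}^{p-|\kappa|}
\frac{(-1)^{p-|\kappa|-q}\,q^{\,p-|\kappa|}}{q!\,(p-|\kappa|-q)!}\;\Delta^\kappa U_q(N^0).
\end{equation}
It combines Richardson extrapolation with Newton interpolation and uses $\binom{p+D}{D+1}$ Euler expectations.

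\begin{theorem}\label{thm:method}
Let $p\ge1$. Integer parts are taken coordinatewise.
\begin{enumerate}
\item[(a)] Let $x\in\Omega$ have rationally independent coordinates, and take $N^0=\lfloor x/h\rfloor$. Then $|A_p-u(x)|\le Ch^p$ for all sufficiently small $h$.
\item[(b)] Let $R$ be as in Theorem~\ref{thm:exp}, and fix an integer vector $v_\Gamma$ in each chamber $\Gamma\subset\Omega$ of $H_R$. Given $x\in\overline\Omega$, choose $\Gamma$ with $x\in\overline\Gamma$ and take
\[
N^0=\lfloor x/h\rfloor+(p+1)R\,v_\Gamma .
\]
Then $|A_p-u(x)|\le C_Lh^p$ for all $h\in(0,1]$ and all $x\in\overline\Omega$ with $|x|\le L$.
\end{enumerate}
In both cases, replacing each expectation in \eqref{eq:method} by the value of $g$ on one Euler path gives a random variable with mean $A_p$ and bounded variance, computed in $O(1/h)$ steps.
\end{theorem}

Part (a) is fully explicit and, with the second choice of parameters, covers every set of positive delays. Part (b) is uniform, including vanishing and coinciding delays. It uses the number $R$, which the proof produces by a finite recursion that we have not evaluated. The theorem concerns the bias. We make no claim that the total cost is below that of multilevel Monte Carlo.\footnote{M.~B.~Giles, Multilevel Monte Carlo path simulation, Oper. Res. 56, 607 (2008).}

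\subsection{Why the delays need care}

Take zero history, $g=X^2(T)X^3(T)$ and
\[
dX^1=dW^1,\qquad dX^2=X^1(t-\tau_1)\,dW^2,\qquad dX^3=X^1(t-\tau_2)\,dW^2 .
\]
With $y=(T-\max(\tau_1,\tau_2))_+$, the It\^o isometry gives $u=y^2/2$. When all three parameters lie on the grid it gives $U=y^2/2-hy/2$. So $u$ is not differentiable across the wall $\tau_1=\tau_2$, although the coefficients are linear.

Now let $\tau_1=\tau_2=\tau<1$, $T=1$ and $1/h\in\Z$, and round the delay down to the grid. With braces denoting the fractional part, the error is
\[
h(1-\tau)\bigl(\{\tau/h\}-\tfrac12\bigr)+O(h^2).
\]
Richardson extrapolation in $h$ alone leaves $h(1-\tau)(\{2\tau/h\}-\{\tau/h\})+O(h^2)$, which is still of first order. Formula \eqref{eq:method} with $p=2$, three free parameters and $N^0=\lfloor x/h\rfloor$ also fails. Its points lie on both sides of the wall, and it leaves $-h(1-\tau)\{\tau/h\}+O(h^2)$. Part (a) of Theorem~\ref{thm:method} avoids this by using a single coordinate for both delays, and part (b) by moving all points to one side.

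The number of walls has to grow with $p$. Already $X'(t)=X(t-\tau)$ with history $1$ has $X(T)=\sum_{j\ge0}(T-(j-1)\tau)_+^j/j!$, which is singular on every line $T=j\tau$.

\subsection{Another example}\label{sec:abw}

Consider $dX(t)=X(t-1)\,dW(t)$ with history $1$. On $[0,1]$ we have $X=1+W$. Given this piece, $X(2)-X(1)$ is centred Gaussian with variance $\int_0^1X(s)^2ds$. Hence
\[
\E X(2)^3=4+3\int_0^1(1+3s)\,ds=\tfrac{23}2 .
\]

The method of And\`o, Breda and William (Section 3 of their paper) inserts stored stage values for the delayed arguments. It uses independent variables $I_n$ equal to $\pm\sqrt{3h}$ with probability $1/6$ each and to $0$ otherwise. Let $h=1/M$. For both of their tableaus, RI1 and RI6, the first $M$ steps are $Y_{n+1}=Y_n+I_n$, with diffusion stages $Y_n$ and $Y_n\pm\sqrt h$. The next $M$ steps therefore have the increments
\[
\zeta_j=Y_jI_{M+j}+\tfrac12(I_{M+j}^2-h),\qquad 0\le j<M .
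\]
Given $Y_0,\dots,Y_M$, these are independent and centred, with second moments $hY_j^2+h^2/2$ and third moments $3h^2Y_j^2+h^3/4$. Also $\E Y_j^2=1+jh$ and $\E Y_MY_j^2=\E Y_j^3=1+3jh$. Thus
\begin{align*}
\E Y_{2M}^3&=4+3\sum_{j<M}\Bigl(h(1+3jh)+\frac{h^2}2\Bigr)+\sum_{j<M}\Bigl(3h^2(1+jh)+\frac{h^3}4\Bigr)\\
&=\tfrac{23}2+\tfrac32h-\tfrac54h^2 .
\end{align*}
The error is of first order, so the conjecture fails in its stated generality. The example says nothing about equations whose noise term has no delay. For the Euler scheme the same calculation gives $\frac{23}2-\frac92h$, and \eqref{eq:method} with $p=2$, $D=1$ and $x=1$ is exact.

\section{Proof Reference}

We place $U$ in a larger family of functions, called correlations. Refining the step or moving to a neighbouring lattice point changes a correlation by $h$ times a Riemann sum of other correlations. An expansion of order $p-1$ for the whole family then gives one of order $p$.

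\subsection{Sources and three identities}

Let $\omega_0,\dots,\omega_m$ be periodic integer sequences with $\tau_i(N)+\omega_i(n)\ge0$, and put $Z_n'=(X_{n-\tau_i(N)-\omega_i(n)})_{i=0}^m$. Let $W'$ be an independent copy of $W$. For $\theta\in[0,1]$ and deterministic \emph{sources} $\eps_n\in\R^d$, $n\ge0$, consider
\begin{equation}\label{eq:theta}
\begin{split}
X_{n+1}=X_n+\eps_n&+h\bigl((1-\theta)b(Z_n)+\theta b(Z_n')\bigr)\\
&+\sqrt{1-\theta}\,\sigma(Z_n)\Delta W_n+\sqrt\theta\,\sigma(Z_n')\Delta W_n',
\end{split}
\end{equation}
with the same history as before. For $\theta=0$ and $\eps=0$ this is \eqref{eq:euler}.

A smooth function $\Psi$ of finitely many $X_j$ is \emph{admissible} if all its derivatives have polynomial growth. It may depend smoothly on further parameters, with locally uniform growth bounds. We often use Hadamard's formula
\[
\Psi(y')-\Psi(y)=\rho(y,y')\cdot(y'-y),\qquad \rho=\int_0^1\nabla\Psi(y+t(y'-y))\,dt,
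\]
in which $\rho$ is again admissible.

Write $\langle\Psi\rangle_\theta$ for the expectation as a function of $\eps$, and omit the subscript when $\theta=0$. For a fixed number of steps all derivatives have polynomial growth in $\eps$ and the noise, so we may differentiate under the expectation. Put $\partial_n^\mu=\partial/\partial\eps_n^\mu$ for $n\ge0$, and $\partial^\mu_n=0$ for $n<0$. The letter $A$ runs over components $\mu$ and ordered pairs $\mu\nu$, where
\[
b^{\mu\nu}=\tfrac12(\sigma\sigma^{\mathsf T})^{\mu\nu},\qquad \partial_n^{\mu\nu}=\partial_n^\mu\partial_n^\nu .
\]

\begin{lemma}\label{lem:mom}
Let $\partial_J$ be a product of $r\ge0$ source derivatives, evaluated at $\eps=0$, and let $2\le P<\infty$. Uniformly in $\theta$, $h$, the indices in $J$, and $h(|j|+|N|)\le L$, we have $\|\partial_JX_j\|_{L^P}=O(1)$. If no derivative in $J$ has index $j$, then $\|\partial_J(X_{j+1}-X_j)\|_{L^P}=O(\sqrt h)$.
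\end{lemma}

\begin{proof}
Use induction on $r$, for all $P$ at once. For $r=0$ the coefficients have linear growth. For $r\ge1$, differentiate \eqref{eq:theta}. The resulting drift and diffusion coefficients are linear in the $\partial_JX_i$, with bounded factors, up to products of lower derivatives. These products are bounded in $L^P$ by induction and H\"older's inequality. For $r=1$ there is also a single unit impulse. In all cases Burkholder's inequality gives
\[
M_j^2\le C+Ch\sum_{0\le i<j}M_i^2,\qquad M_j=\max_{0\le i\le j}\|\partial_JX_i\|_{L^P},
\]
and Gronwall's lemma proves the first claim. The second is read off from the differentiated recursion if $j\ge0$, and from the history if $j<0$.
\end{proof}

\begin{lemma}\label{lem:id}
Let $\Psi$ be admissible and $j\ge0$. Put $n_i=j+1+\tau_i(N)$ and $\delta_n^A=b^A(Z_n')-b^A(Z_n)$. Let $D_{i\mu}$ be the derivative in component $\mu$ of argument $i$. Then, as functions of $\eps$,
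\begin{align}
\bigl\langle\Psi\,(X^\mu_{j+1}-X^\mu_j)\bigr\rangle
&=\eps_j^\mu\langle\Psi\rangle+h\langle b^\mu(Z_j)\Psi\rangle+2h\sum_\nu\partial_j^\nu\langle b^{\mu\nu}(Z_j)\Psi\rangle,\label{eq:I}\\
(\partial_j^\mu-\partial_{j+1}^\mu)\langle\Psi\rangle
&=\Bigl\langle\frac{\partial\Psi}{\partial X_{j+1}^\mu}\Bigr\rangle
+h\sum_{i=0}^m\sum_A\partial_{n_i}^A\bigl\langle(D_{i\mu}b^A)(Z_{n_i})\,\Psi\bigr\rangle,\label{eq:II}\\
\partial_\theta\langle\Psi\rangle_\theta
&=h\sum_{n\ge0}\sum_A\partial_n^A\langle\delta_n^A\,\Psi\rangle_\theta .\label{eq:III}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=0$. The path depends on $\eps_n$ and $\Delta W_n$ only through $\eps_n+\sigma(Z_n)\Delta W_n$, and $Z_n$ depends on neither. Gaussian integration by parts therefore gives
\begin{equation}\label{eq:ibp}
\E[\Phi\,\Delta W_n^l]=h\sum_\nu\E[\sigma^{\nu l}(Z_n)\,\partial_n^\nu\Phi]
\end{equation}
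when $\Phi$ is an admissible function of $Z_n$ times $\Psi$ or $\partial_n^{\nu'}\Psi$. Functions of $Z_n$ commute with $\partial_n$. Inserting the recursion and using \eqref{eq:ibp} proves \eqref{eq:I}.

For fixed noise the sources are functions of the path, namely $\eps_n=X_{n+1}-X_n-hb(Z_n)-\sigma(Z_n)\Delta W_n$. By the chain rule,
\[
\frac{\partial\Psi}{\partial X_{j+1}^\mu}=(\partial_j^\mu-\partial^\mu_{j+1})\Psi
-\sum_{i,\nu}\Bigl(hD_{i\mu}b(Z_{n_i})+D_{i\mu}\sigma(Z_{n_i})\Delta W_{n_i}\Bigr)^{\nu}\partial_{n_i}^\nu\Psi .
\]
Take expectations and use \eqref{eq:ibp}. The symmetry of second derivatives turns $(D_{i\mu}\sigma)\sigma^{\mathsf T}$ into $\frac12D_{i\mu}(\sigma\sigma^{\mathsf T})$. This proves \eqref{eq:II}.

For \eqref{eq:III}, first give each step its own parameter $\theta_n$. Given the past, $X_{n+1}$ is Gaussian. Its mean has $\theta_n$-derivative $h\delta_n^\mu$, and its covariance has $\theta_n$-derivative $2h\delta_n^{\mu\nu}$. The derivative of a Gaussian expectation in the covariance is half its second derivative in the mean, also in the degenerate case. Derivatives in the mean are the $\partial_n$, and $\delta_n^A$ does not depend on $\eps_n$. Summing over $n$ gives \eqref{eq:III} for $0<\theta<1$, and continuity gives it at the endpoints.
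\end{proof}

\subsection{Correlations and their sums}

We use integer variables $\n=(N,w_1,\dots,w_s)$, with $N\in\Omega$ and any $s\ge0$. Until the last step of the proof of Theorem~\ref{thm:exp}, $h\in(0,1]$ is rational. The symbol $O(\cdot)$ is uniform on $h|\n|\le L$ for each $L$.

A \emph{position} is a function of $\n$ of the form $\lambda(N)+c$ or $w_a+\lambda(N)+c$, where $\lambda$ is an integer linear form, possibly zero, and $c\in\Z$. We write $\alpha^\circ$ for the linear part of a position $\alpha$. A \emph{wall form} is a nonzero difference of two such linear parts. A \emph{cutoff} is the indicator of a Boolean combination of inequalities between positions.

A \emph{correlation} is a function
\begin{equation}\label{eq:corr}
F(\n,h)=\chi(\n)\;\partial_{\beta_1}^{\mu_1}\cdots\partial_{\beta_r}^{\mu_r}
\bigl\langle\psi(h,h\n,X_{\alpha_1},\dots,X_{\alpha_l})\bigr\rangle\Big|_{\eps=0},
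\end{equation}
with a cutoff $\chi$, an admissible $\psi$, \emph{observed} positions $\alpha_i$ and \emph{source} positions $\beta_i$. In particular $U$ is a correlation. Every correlation is $O(1)$ by Lemma~\ref{lem:mom}.

A \emph{slice} of a function is obtained by replacing one variable $w_a$ with a position in the other variables. Slices of correlations are correlations.

A \emph{correlation sum} is a finite linear combination of functions
\[
h^r\sum_{w\in\Z^r}G(q\n,qw,h/q),\qquad r\ge0,\quad q\ge1 .
\]
Here $G$ is a correlation whose cutoff confines each new variable $w_a$ between $0$ and the maximum of finitely many positions in $\n$.

We call $F$ \emph{regular of order $0$} if $F=O(1)$. We call it \emph{regular of order $p\ge1$} if in addition
\[
F(\n,h)=\sum_{j<p}h^jf_j(h\n)+O(h^p),\qquad f_j\in\Lip_{p-j},
\]
at all $(H,R)$-generic points, for some $R$ and some finite set $H$ of wall forms. We always include in $H$ the forms that define $\Omega$. Enlarging $H$ or $R$ preserves the property.

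\begin{lemma}\label{lem:sum}
If all correlations are regular of order $p$, then so are all correlation sums.
\end{lemma}

\begin{proof}
The case $p=0$ is a count of terms, so let $p\ge1$. Call a function \emph{fully regular} if it and all its repeated slices are regular of order $p$. Each summand $G(q\n,qw,h/q)$ is fully regular, because multiplication by $q$ preserves genericity and its slices have the same form. We sum over one variable $w$ at a time. Slicing in the other variables commutes with this sum. So it suffices to show that $h\sum_wF(\n,w,h)$ is regular when $F$ is fully regular and $w$ is confined as above.

Take $H$ and $R$ for $F$. The wall forms that involve $w$ are $\pm(w-\gamma(\n))$, where $\gamma$ is the linear part of a position in $\n$. Enlarge $H$ so that the $\gamma$ include $0$ and the linear parts of the positions that bound $w$. Enlarge $R$ beyond the constants of those positions. For the sum we use three kinds of walls: the forms in $H$ not involving $w$, the nonzero differences of the $\gamma$, and the walls of the finitely many slices $w=\gamma(\n)+c$ with $|c|<R$.

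On a chamber of these walls the $\gamma(\n)$ have a fixed order. At sufficiently generic points distinct ones are more than $2R$ apart. The terms with $|w-\gamma(\n)|<R$ are $h$ times slices, hence regular. The other nonzero terms lie in ranges $\gamma(\n)+R\le w\le\gamma'(\n)-R$, with $\gamma<\gamma'$ consecutive. There $(\n,w)$ is generic for $F$ and stays in one chamber, so we may insert the expansion of $F$. Its remainders sum to $O(h^p)$.

Let $x=h\n$, and let $f=f_j\in\Lip_r$ with $r=p-j$. The derivatives of $f$ up to order $r-1$ extend to the closed chamber. Apply the Euler--Maclaurin formula between $\gamma(x)$ and $\gamma'(x)$, and Taylor's formula to the omitted terms at both ends. This gives
\begin{multline*}
h\sum_{w=\gamma(\n)+R}^{\gamma'(\n)-R}f(x,hw)=\int_{\gamma(x)}^{\gamma'(x)}f(x,t)\,dt\\
+\sum_{l=1}^{r-1}h^l\Bigl(c_l\,\partial_t^{l-1}f(x,\gamma(x))+c_l'\,\partial_t^{l-1}f(x,\gamma'(x))\Bigr)+O(h^r),
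\end{multline*}
with numbers $c_l,c_l'$ that depend only on $l$ and $R$. The integral is in $\Lip_r$, as one sees by rescaling it to $[0,1]$. The coefficient of $h^l$ is in $\Lip_{r-l}$. Multiplying by $h^j$ and adding all contributions proves the lemma.
\end{proof}

\subsection{Moving positions}

\begin{lemma}\label{lem:move}
Let $F$ and $F'$ be correlations with $\chi=1$ that differ only in the constants of their positions. Count $0$ as an additional, fixed observed position. Suppose that, whenever a source position $\beta$ and an observed position $\alpha$ have the same linear part, $\beta<\alpha$ holds in $F$ exactly when it holds in $F'$. Then $F-F'$ is $h$ times a sum of correlations, at all points where the values of distinct linear parts are sufficiently far apart.
\end{lemma}

\begin{proof}
Mark each observed position at $\alpha$ and each source position at $\beta+\frac12$. The two configurations order the source marks relative to the observed marks in the same way. So does their coordinatewise maximum.

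We reach this maximum from either configuration as follows. Within each group with a common linear part, repeatedly raise by one a rightmost mark that is not yet in its final place. It never crosses a mark of the other kind. Such a mark would lie further right and so be in its final place already, and the crossing would contradict the final order. The sequence of moves depends only on the constants. It remains to treat one move.

Suppose an observed index moves from $j$ to $j+1$. Then no source has index $j$. By Hadamard's formula, $\psi$ changes by $\rho\cdot(X_{j+1}-X_j)$. If $j\ge0$, apply \eqref{eq:I} and then the source derivatives. The term with $\eps_j$ vanishes at $\eps=0$, and the other terms are $h$ times correlations. If $j<0$, the increment is $\varphi((j+1)h)-\varphi(jh)$, which is $h$ times a smooth function of $(h,h\n)$.

Suppose a source moves from $j$ to $j+1$. Then $j+1$ is not observed, and in particular $j\ne-1$. If $j<-1$, both correlations vanish. If $j\ge0$, apply \eqref{eq:II} and then the remaining source derivatives. The first term on the right is zero, and the others are $h$ times correlations.

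The distinctions by the sign of $j$ are cutoffs, and all new indices are positions.
\end{proof}

\subsection{Changing the delays and the step}

\begin{lemma}\label{lem:pert}
Let the $\omega_i$ have period $q\ge1$. Let $F$ be a correlation with $\chi=1$, and let $F^\theta$ be the same expression for the scheme \eqref{eq:theta}. For every $p\ge1$ there is a correlation sum $S$ such that
\[
F^1(q\n,h/q)-F^0(q\n,h/q)=hS(\n,h)+O(h^p)
\]
whenever $\tau_i(qN)+\omega_i(n)\ge0$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Put $\eta=h/q$. Let $\partial_J$ be the source derivatives of $F$, and let $K$ be its largest observed index, all evaluated at $q\n$. Iterating \eqref{eq:III} gives
\begin{equation}\label{eq:iter}
\partial_\theta^rF^\theta=\eta^r\sum_{0\le n_1,\dots,n_r<K}\ \sum_{A_1,\dots,A_r}
\partial_J\,\partial_{n_1}^{A_1}\cdots\partial_{n_r}^{A_r}
\bigl\langle\delta_{n_1}^{A_1}\cdots\delta_{n_r}^{A_r}\,\psi\bigr\rangle_\theta\Big|_{\eps=0}.
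\end{equation}
Other tuples do not contribute: if the largest $n_a$ is at least $K$, nothing in the bracket depends on $\eps_{n_a}$.

By Hadamard's formula and telescoping, $\delta_n^A$ is a sum of boundedly many terms
\begin{equation}\label{eq:delta}
\rho\,(X^\mu_{j+1}-X^\mu_j),\qquad j=n-\tau_i(qN)-c<n .
\end{equation}
Here $\rho$ is an admissible function of $(Z_n,Z_n')$, and the list of terms and constants $c$ depends only on $n\bmod q$. We apply Taylor's formula in $\theta$ with a remainder of order $2p$.

\emph{The remainder.} We claim that \eqref{eq:iter} is $O(h^{r/2})$, uniformly in $\theta$. Fix the residues of the $n_a$, and choose one term \eqref{eq:delta}, with index $j_a$, from each factor. Call $a$ \emph{tied} if $j_a$ equals an index in $J$ or one of $n_1,\dots,n_r$. Suppose that exactly $z$ of the $a$ are tied. By Leibniz's rule, H\"older's inequality and Lemma~\ref{lem:mom}, each untied increment contributes $O(\sqrt h)$ and every other factor contributes $O(1)$. So the summand is $O(h^{(r-z)/2})$.

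To count the tuples, specify which $a$ are tied and to what. There are boundedly many such choices. A tied $n_a$ is then determined by an index in $J$ or by some $n_{a'}=j_a<n_a$. Because this inequality is strict, the ties contain no cycle, and the untied indices determine the tied ones. Hence there are $O(h^{-(r-z)})$ tuples. Their total contribution is
\[
O\bigl(h^r\,h^{-(r-z)}\,h^{(r-z)/2}\bigr)=O(h^{(r+z)/2}),
\]
which proves the claim. For $r=2p$ the remainder is $O(h^p)$.

\emph{The terms with $1\le r<2p$ at $\theta=0$.} Write $n_a=qw_a+c_a$ with $0\le c_a<q$. Then \eqref{eq:iter} is a correlation sum, and we have to extract one more factor $h$. Expand only the first factor $\delta_{n_1}^{A_1}$ by \eqref{eq:delta}.

Where $j<0$, the history supplies a factor $\eta$. Where $j\ge0$, apply \eqref{eq:I}. Its last two terms supply a factor $\eta$. Its first term survives at $\eps=0$ only if one of the source derivatives acts on $\eps_j^\mu$. This requires $j=\beta(q\n)$ for a source position $\beta$ of $F$, or $j=n_a$ with $a\ne1$. Each of these equations is either impossible modulo $q$ or says that $w_1$ equals a position in the other variables. In the latter case the sum over $w_1$ disappears, which frees one of the factors $\eta$ in \eqref{eq:iter}. Thus every term is $h$ times a correlation sum.
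\end{proof}

For a correlation $F$, let $H_F$ consist of the forms defining $\Omega$ and the nonzero differences of the linear parts of its positions. We include the position $0$ and the positions in the cutoff.

\begin{lemma}\label{lem:diff}
Let $F$ be a correlation, $p\ge1$, $q\ge2$, and $e$ a coordinate unit vector. There are correlation sums $S_q,S_e$ and an integer $R$ such that, at all $(H_F,R)$-generic points,
\begin{align}
F(q\n,h/q)-F(\n,h)&=hS_q(\n,h)+O(h^p),\label{eq:ref}\\
F(\n+e,h)-F(\n,h)&=hS_e(\n,h)+O(h^p).\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
For large $R$ we have $\chi(q\n)=\chi(\n)=\chi(\n+e)$. So we may assume $\chi=1$ and multiply by $\chi$ at the end.

Passing from $\n$ to $\n+e$ changes three things. First, the delays change by the constants $\omega_i=\tau_i(e)$, where $\tau_i(e)=0$ if $e$ points in a $w$-direction. Lemma~\ref{lem:pert} with period one undoes this. Second, the constant of each position $\alpha$ changes by $\alpha^\circ(e)$. Positions with a common linear part move equally, so Lemma~\ref{lem:move} undoes this. Third, the explicit argument $h\n$ of $\psi$ changes by $he$, which contributes $h$ times a correlation by Hadamard's formula. This proves \eqref{eq:shift}.

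For \eqref{eq:ref}, take \eqref{eq:theta} with step $h/q$, parameter $qN$, $\theta=1$ and $\omega_i(n)=n\bmod q$ for $0\le i\le m$. Its coefficients are frozen over blocks of $q$ steps and use only indices divisible by $q$. Hence $(X_{qn})_n$ is the Euler scheme with step $h$ and parameter $N$, and the fine source $\eps_{qj}$ acts as the coarse source with index $j$. Therefore
\[
F(\n,h)=\widetilde F^{\,1}(q\n,h/q),
\]
where $\widetilde F$ is obtained from $F$ by multiplying by $q$ the constants of all positions and the first argument of $\psi$. Lemma~\ref{lem:pert} replaces $\widetilde F^1$ by $\widetilde F^0$. Multiplying the constants by $q$ preserves their order, so Lemma~\ref{lem:move} restores them. Hadamard's formula restores the first argument of $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

We show by induction on $p$ that every correlation is regular of order $p$. The case $p=0$ is Lemma~\ref{lem:mom}. Assume the claim for $p-1$. By Lemma~\ref{lem:sum}, all correlation sums are regular of order $p-1$. Given $F$, choose $H\supset H_F$ and $R$ so that \eqref{eq:ref} for $q=2$, \eqref{eq:shift} for all $e$, and the expansions of $S_2$ and all $S_e$ hold at $(H,R)$-generic points.

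\emph{The limit.} Let $x$ be a rational point off the walls, and write $x=h\n$. The points $2^i\n$ are generic for large $i$, so by \eqref{eq:ref} the limit
\[
f_0(x)=\lim_{i\to\infty}F(2^i\n,2^{-i}h)
\]
exists. For any fixed $q$, \eqref{eq:ref} also shows that replacing $(\n,h)$ by $(q\n,h/q)$ leaves the limit unchanged. Any two representations of $x$ with rational steps have a common refinement. So $f_0$ is well defined.

\emph{The higher coefficients.} Let $s_0,\dots,s_{p-2}$ be the coefficients of $S_2$, so that $s_{j-1}\in\Lip_{p-j}$. If $\n$ is generic, so are all $2^i\n$. Summing \eqref{eq:ref} over $i\ge0$ gives
\[
F(\n,h)=f_0(h\n)-\sum_{j=1}^{p-1}\frac{h^j\,s_{j-1}(h\n)}{1-2^{-j}}+O(h^p).
\]
It remains to show that $f_0\in\Lip_p$.

\emph{Smoothness of the limit.} Let $x$ and $x+te$, with $t>0$, be rational points of one chamber. Choose $h$ so that both lie on the lattice, and halve it repeatedly. Eventually all lattice points on the segment between them are generic. Summing \eqref{eq:shift} along the segment and passing to the limit gives
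\[
|f_0(x+te)-f_0(x)|\le Ct,
\]
with $C$ uniform on bounded sets. So $f_0$ extends to a locally Lipschitz function on the chamber, with that uniform bound on its partial derivatives. By convexity it is Lipschitz on bounded subsets. This settles $p=1$.

For $p\ge2$ the same summation gives
\[
f_0(x+te)-f_0(x)=\int_0^ts_{e,0}(x+ye)\,dy,
\]
where $s_{e,0}\in\Lip_{p-1}$ is the leading coefficient of $S_e$. Hence $f_0\in\Lip_p$, and the induction is complete.

\emph{The walls.} In every step above, the new positions, cutoffs and walls are determined by the old positions and cutoffs, the forms $\tau_i,t_j$, and $p$. They do not depend on $\psi,b,\sigma,\varphi$. The dimension only changes the number of terms with given positions. So for $F=U$ we obtain $H$ and $R$ that depend only on $p$ and the forms $\tau_i,t_j$. Enlarge $R$ until $H\subset H_R$.

\emph{Identification.} The solution of \eqref{eq:sdde} satisfies $\|X(t)-X(t')\|_{L^P}\le C|t-t'|^{1/2}$ on bounded intervals, uniformly for bounded delays. By the inequalities of Burkholder and Gronwall, displacing the time arguments in the coefficients by at most $\eta$, without looking into the future, changes the solution by $O(\sqrt\eta)$ in $L^P$. This standard estimate shows both that the Euler scheme converges and that $u$ is continuous on $\overline\Omega$. Therefore the leading coefficient of $U$ is $u$.

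We have proved \eqref{eq:exp} for rational $h$. For fixed $N$ its left side is continuous in $h$, so it holds for all $h\in(0,1]$. \qed

\subsection{Proof of Theorem~\ref{thm:method}}

We first check that the points $N^0+\kappa$, $|\kappa|<p$, are generic and lie in one chamber $\Gamma$ with $x\in\overline\Gamma$.

In case (a), $x$ lies on no wall of $H_R$, so this holds for small $h$. In case (b), let $\lambda\in H_R$, with its sign chosen to be positive on $\Gamma$. Then $\lambda(x)\ge0$ and $\lambda(v_\Gamma)\ge1$. The coordinates of $\lfloor x/h\rfloor+\kappa-x/h$ are at most $p$ in absolute value. Hence
\[
\lambda(N^0+\kappa)\ge(p+1)R-pR=R .
\]
In both cases the multiples $q(N^0+\kappa)$ are generic too, and $\xi$ is bounded.

Extend $u_j$ from $\Gamma$ to $\overline\Gamma$, and let $Q_j$ be its Taylor polynomial at $x$ of degree at most $p-j-1$. Since $u_j\in\Lip_{p-j}$ and $h(N^0+\kappa)-x=O(h)$, Theorem~\ref{thm:exp} gives, for $q\le p$,
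\[
U_q(N^0+\kappa)=Q(1/q,\kappa)+O(h^p),\qquad
Q(\eta,z)=\sum_{j<p}(h\eta)^jQ_j\bigl(h(N^0+z)\bigr).
\]
The polynomial $Q$ has total degree less than $p$. By the continuity of $u$, we have $Q(0,\xi)=Q_0(x)=u(x)$.

Formula \eqref{eq:method} is exact for $Q$. Indeed, $\Delta^\kappa Q(\eta,0)$ has degree less than $s=p-|\kappa|$ in $\eta$. The numbers
\[
\frac{(-1)^{s-q}q^s}{q!\,(s-q)!}=\prod_{\substack{1\le q'\le s\\ q'\ne q}}\frac{0-1/q'}{1/q-1/q'}
\]
are the Lagrange weights at $0$ for the nodes $1,\frac12,\dots,\frac1s$. So the inner sum returns $\Delta^\kappa Q(0,0)$. The outer sum is Newton's formula for $Q(0,\xi)$.

All weights are bounded, so the remainders contribute $O(h^p)$. In case (b) the bound is uniform in $x$ because there are only finitely many chambers. Finally, each Euler run has $O(1/h)$ steps, and the value of $g$ on it has bounded second moment by Lemma~\ref{lem:mom}. This gives the statements on cost and variance. \qed

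\end{document}
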